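\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathop{{}\mathbb{E}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title{True complexity, uniformly in the coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
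Manners proved that a system of $k$ linear forms over $\FF_p$ of true complexity $s$ is controlled by a power of the $U^{s+1}$-norm. This power necessarily deteriorates as the coefficients grow.

We show that the deterioration is confined to Gowers norms of degree $O(s\log\log k)$. From that degree on, there is a polynomial bound whose exponent depends on $k$ alone, and it holds on every finite module over a commutative ring. For each fixed $s$ the degree we obtain is optimal up to a factor $2+o(1)$. We also improve the dependence on the coefficients in Manners's bound at degree $s+1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{True complexity and the size of the coefficients}

Let $\Phi=(\phi_1,\dots,\phi_k)$ be a system of linear forms $\FF_p^d\to\FF_p$, and let $G=\FF_p^n$. For functions $f_1,\dots,f_k\colon G\to\CC$ that are $1$-bounded (that is, $|f_i|\le1$), put
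\[
\Lambda_\Phi(f_1,\dots,f_k)=\EE_{v\in G^d}\prod_{i=1}^k f_i(\phi_i(v)).
\]
We ask which Gowers norms control this average with bounds that do not depend on the coefficients of $\Phi$. The first answer goes back to Gowers~\cite{Gow}.

\begin{fact}\label{fact:cs}
If the forms are pairwise linearly independent, then $|\Lambda_\Phi(f_1,\dots,f_k)|\le\|f_i\|_{U^{k-1}}$ for every $i$.
\end{fact}

The Cauchy--Schwarz complexity of Green and Tao~\cite{GT1}, and its sequential refinement by Candela, Gonz\'alez-S\'anchez and Szegedy~\cite{CGS}, lower the degree while retaining this uniformity.

For a single system one can often go much lower. The \emph{true complexity} $s(\Phi)$ is the least $s$ for which the tensors $\phi_i^{\otimes(s+1)}$ are linearly independent. Gowers and Wolf~\cite{GW1} conjectured that the $U^{s(\Phi)+1}$-norm controls $\Lambda_\Phi$. This was established for fixed $p$ in~\cite{GW2,HL,HHL}, and for a fixed integer system on large cyclic groups in~\cite{GT2,Alt}. Manners~\cite[Theorem 1.1.5]{M2} then proved the polynomial bound
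\begin{equation}\label{eq:manners}
|\Lambda_\Phi(f_1,\dots,f_k)|\le\|f_i\|_{U^{s(\Phi)+1}}^{2^{-M}},\qquad M\ll k^3\bigl(\log k+\log\log(10L)\bigr),
\end{equation}
where the coefficients are represented by integers of absolute value at most $L$.

Here $L$ cannot simply be removed. For infinitely many $p$ there is a system of six forms with $s(\Phi)=1$, and functions on $\FF_p$, with $|\Lambda_\Phi|\ge10^{-12}$ and $\|f_i\|_{U^2}\le p^{-1/8}$ \cite[Theorem 1.7]{M1}. On the other hand, the uniform bounds above can require a very large degree. For $p$ large, a generic system of $k=\binom{d+1}2$ forms in $d$ variables has $s(\Phi)=1$. Any $d$ of its forms span, so the criteria of~\cite{GT1,CGS} need degree at least $(k-1)/(d-1)>\sqrt{k/2}$.

Our main result shows that degree $2\log_2\log_2k+2$ is enough for all such systems. Throughout we take $k\ge3$ and $1\le s\le k-2$, which covers every system of at least three forms and finite complexity. Set
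\[
m_0=m_0(s,k)=2\left\lfloor\frac{\log\log_2k}{\log(1+1/s)}\right\rfloor+2,
\]
so that $s+1\le m_0\le 2(s+1)\log\log_2k+2$.

\begin{theorem}\label{thm:main}
Let $p$ be a prime, and let $\Phi$ be a system of $k$ linear forms over $\FF_p$ with $s(\Phi)\le s$, given by integer coefficients of absolute value at most $L$. Let $m\ge s+1$. Then for all $n\ge1$, all $1$-bounded $f_1,\dots,f_k\colon\FF_p^n\to\CC$ and all $i$,
\begin{equation}\label{eq:main}
|\Lambda_\Phi(f_1,\dots,f_k)|\le\|f_i\|_{U^m}^{2^{-M}},
\end{equation}
where
\[
M\le k^{O(1)}+k\max(m_0-m,0)\log_2\log(10L).
\]
In particular, when $m\ge m_0$ the exponent depends only on $k$.
\end{theorem}

At $m=s+1$ this lowers the coefficient of $\log\log(10L)$ in~\eqref{eq:manners} from $O(k^3)$ to $O(ks\log\log k)$, although the term independent of $L$ is a larger power of $k$.

The uniform part of the theorem has nothing to do with prime fields. Let $R$ be a commutative ring. For submodules $V,W\le R^k$, write $VW$ for the span of the coordinatewise products $vw$. For linear forms $\phi_i\colon R^d\to R$, put $V_\Phi=\{(\phi_i(u))_{i}:u\in R^d\}$. Over a field, $s(\Phi)\le s$ says exactly that $V_\Phi^{s+1}=R^k$.

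\begin{theorem}\label{thm:rings}
Let $\Phi$ be a system of $k$ linear forms over a commutative ring $R$, with $V_\Phi^{s+1}=R^k$. If $m\ge m_0$, then \eqref{eq:main} holds with $M\le k^{O(1)}$ for all $1$-bounded functions on any finite $R$-module $G$.
\end{theorem}

One might hope to replace $m_0$ by a function of $s$ alone. This is impossible, even on $\FF_p$ and even for a qualitative statement.

\begin{theorem}\label{thm:lower}
For all $s\ge1$ and $m\ge2$ there are $c>0$ and $k_0$, with
\[
\log\log k_0\le m\log(1+1/s)+O(\log(m+s)),
\]
such that the following holds for every $k\ge k_0$. For infinitely many primes $p$ there are a system $\Phi$ of $k$ forms over $\FF_p$ with $s(\Phi)\le s$, and $1$-bounded $f_i\colon\FF_p\to\CC$, such that
\[
|\Lambda_\Phi(f_1,\dots,f_k)|\ge c\qquad\text{and}\qquad\|f_1\|_{U^m}\le p^{-c}.
\]
\end{theorem}

Let $m^*(s,k)$ be the least degree that controls all systems of $k$ forms with $s(\Phi)\le s$, uniformly in $p$, $n$ and $\Phi$. Theorems~\ref{thm:main} and~\ref{thm:lower} give
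\begin{equation}\label{eq:threshold}
(1-o(1))\frac{\log\log k}{\log(1+1/s)}\le m^*(s,k)\le(2+o(1))\frac{\log\log k}{\log(1+1/s)}
\end{equation}
as $k\to\infty$, for fixed $s$ and more generally for $s=(\log k)^{o(1)}$. We have not been able to close the remaining factor of $2$.

\subsection{The idea of the proof}

Suppose that $\sum_iF_i(\phi_i(v))=0$ identically, where the $F_i$ are polynomials of degree at most $m$. Their $m$-th derivatives $B_i$ are multiadditive, and
\[
\sum_iB_i\bigl(\phi_i(u_1)h_1,\dots,\phi_i(u_m)h_m\bigr)=0\qquad(u_l\in R^d,\ h_l\in G).
\]
To deduce $B_1=0$ from $V_\Phi^m=R^k$, one moves scalars from one argument of $B_i$ to another. As explained in~\cite{M2}, this is the step whose cost depends on $L$.

We therefore avoid this step. Each of the $m$ arguments then sees its own copy of the coefficients. By the Nullstellensatz, a deduction of bounded length still exists provided that $V_1\cdots V_m=\FF^k$ for any $m$ \emph{unrelated} subspaces with $V_l^{s+1}=\FF^k$, over any field. A Pl\"unnecke inequality shows that this holds for $m\ge m_0$.

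It remains to carry out the deduction when we only know that $|\Lambda_\Phi|$ is large. The large Fourier coefficients of derivatives give partially defined maps that are additive a small proportion of the time. We extend these to globally defined maps that are multiadditive up to an error that is small in a suitable seminorm. The formal deduction then becomes a sequence of applications of the triangle inequality.

\subsection{Relation to previous work}

The outer induction, in which dual functions are lowered one degree and one index at a time, is that of Manners~\cite{M2}, who calls the replacement step \emph{stashing}. It builds on the degree lowering of Peluse~\cite{Pel}. Our use of frequency functions follows Gowers~\cite{Gow} and Peluse and Prendiville~\cite{PP}. Lemma~\ref{lem:bsg} adapts Gowers's proof of the Balog--Szemer\'edi theorem and Ruzsa's covering argument. Unlike the proof in~\cite{M2}, ours does not consist solely of applications of Cauchy--Schwarz.

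The $\log\log$ iteration of Pl\"unnecke's inequality was used for sumsets by Lev, Muzychuk and Pinchasi~\cite{LMP} and by Hatami and de Quehen~\cite{HQ}. For subspaces of algebras, Pl\"unnecke inequalities are due to Lecouvey~\cite{Lec}, and we reproduce the short proof by the method of Petridis~\cite{Pet}. Theorem~\ref{thm:lower} is a higher-degree counterpart of the six-form example in~\cite{M1}.

\subsection{Outline and notation}

Section~\ref{sec:algebra} contains the algebra, and Section~\ref{sec:maps} treats approximately multiadditive maps. We prove Theorems~\ref{thm:main} and~\ref{thm:rings} in Section~\ref{sec:upper}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Section~\ref{sec:conj} discusses the exact threshold.

A quantity is \emph{moderate} if it is at most $2^{k^{O(1)}}$, with an absolute implied constant. We write $\Delta_hf(x)=f(x+h)\overline{f(x)}$, and $\Delta_h=\Delta_{h_1}\cdots\Delta_{h_q}$ for $h\in G^q$. Thus $\|f\|_{U^q}^{2^q}=\EE_{x,h}\Delta_hf(x)$. The dual $\wh G=\operatorname{Hom}(G,\mathbb R/\ZZ)$ is an $R$-module via $(r\xi)(x)=\xi(rx)$. We put $\wh f(\xi)=\EE_xf(x)e(-\xi(x))$, where $e(t)=e^{2\pi it}$. We often use the standard consequence of $q$ applications of Cauchy--Schwarz that
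\begin{equation}\label{eq:box}
\Bigl|\EE_{h\in G^q}f(h_1+\dots+h_q)\prod_{l=1}^qb_l(h)\Bigr|\le\|f\|_{U^q}
\end{equation}
whenever each $b_l$ is $1$-bounded and independent of $h_l$.

\section{Products of subspaces and certificates}\label{sec:algebra}

\subsection{A Pl\"unnecke argument}

\begin{proposition}\label{prop:product}
Let $\FF$ be a field and let $m\ge m_0$. If $V_1,\dots,V_m\le\FF^k$ satisfy $V_l^{s+1}=\FF^k$ for all $l$, then $V_1\cdots V_m=\FF^k$.
\end{proposition}

After extending scalars we may assume that $\FF$ is infinite. Call $W\le\FF^k$ \emph{$\alpha$-dense} if its projection $W|_T$ to every set $T$ of coordinates has dimension at least $\alpha|T|$.

\begin{lemma}\label{lem:dense}
Let $k,\rho\ge1$ and $0<\alpha\le1$. If $V^\rho=\FF^k$ and $W$ is $\alpha$-dense, then $WV$ is $\alpha^{1-1/\rho}$-dense.
\end{lemma}

\begin{proof}
The hypotheses pass to coordinate projections, so it suffices to prove $\dim WV\ge\alpha^{1-1/\rho}k$. We use induction on $k$. Choose a non-zero $X\le W$ minimizing $\mu=\dim XV/\dim X$.

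We claim that $\dim CXV\le\mu\dim CX$ whenever $C$ is spanned by units of the algebra $\FF^k$. This is clear for $C=0$. Suppose it holds for $C'$, and that $C=C'+\FF c$ for a unit $c$. Put $Y=\{x\in X:cx\in C'X\}$. Then $\dim CX=\dim C'X+\dim X-\dim Y$, and $cYV\subseteq C'XV\cap cXV$. Since $\dim YV\ge\mu\dim Y$,
\[
\dim CXV\le\dim C'XV+\dim XV-\dim YV\le\mu\dim CX,
\]
which proves the claim.

No coordinate vanishes identically on $V^j$, and $\FF$ is infinite, so $V^j$ is spanned by units. Let $T$ be the support of $X$. Applying the claim to $C=V^j$ for $0\le j<\rho$ gives
\[
|T|=\dim XV^\rho\le\mu^\rho\dim X.
\]
If $\dim X\le\alpha|T|$, then $\mu\ge\alpha^{-1/\rho}$, and $\dim WV\ge\mu\dim W\ge\alpha^{1-1/\rho}k$. Otherwise,
\[
\dim XV=\mu\dim X\ge|T|^{1/\rho}(\dim X)^{1-1/\rho}\ge\alpha^{1-1/\rho}|T|.
\]
In this case we use $\dim WV\ge\dim XV+\dim(WV)|_{[k]\setminus T}$, and bound the last term by induction.
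\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:product}]
The span of $(1,\dots,1)$ is $k^{-1}$-dense. By Lemma~\ref{lem:dense}, a product of $j$ of the $V_l$ is $\alpha_j$-dense, where $\alpha_j=k^{-(1+1/s)^{-j}}$. We have $\alpha_j>1/2$ for $j\ge m_0/2$. Hence $V_1\cdots V_m=WW'$, where $W$ and $W'$ are $\alpha$-dense for some $\alpha>1/2$.

Suppose that a non-zero vector $c$, with support $T$, annihilates $WW'$. Then $W|_T$ and $W'|_T$ are orthogonal under the non-degenerate form $\sum_{i\in T}c_ix_iy_i$. Their dimensions therefore sum to at most $|T|$, a contradiction.
\end{proof}

\subsection{Certificates}

The next definition records a deduction that uses only additivity in each argument.

\begin{definition}\label{def:cert}
Let $N,B\ge1$. An \emph{$m$-certificate of size $(N,B)$} for $\Phi$ at $i_0$ consists of an additive homomorphism $\lambda\colon\ZZ^N\to R$, vectors $u_{a,l}\in R^d$, and vectors $n_0,n_{a,l,i}\in\ZZ^N$ with entries at most $2^B$ in absolute value. Here $a\in[N]$, $l\in[m]$ and $i\in[k]$. We require that $\lambda(n_0)=1$, that $\lambda(n_{a,l,i})=\phi_i(u_{a,l})$, and that for every $i$,
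\begin{equation}\label{eq:cert}
\sum_{a}n_{a,1,i}\otimes\dots\otimes n_{a,m,i}=1_{i=i_0}\,n_0^{\otimes m}\qquad\text{in }(\ZZ^N)^{\otimes m}.
\end{equation}
\end{definition}

By padding with zeros we may also allow fewer than $N$ summands, or a lattice of smaller rank.

\begin{lemma}\label{lem:cert-small}
In the setting of Theorem~\ref{thm:main}, if $s+1\le m\le k$, then there is an $m$-certificate at each $i_0$ with $N=k$ and $B\le k^{O(1)}\log(10L)$.
\end{lemma}

\begin{proof}
Regard the $\phi_i$ as integer forms. Since $V_\Phi^m=\FF_p^k$, there are standard basis vectors $e_{a,l}$, for $a\in[k]$ and $l\in[m]$, such that the matrix $P_{a,i}=\prod_l\phi_i(e_{a,l})$ has determinant $J\not\equiv0\pmod p$. Suitable cofactors $c_a$ satisfy $\sum_ac_aP_{a,i}=1_{i=i_0}J$.

Use the lattice $\ZZ$, with $\lambda(n)=n/J\bmod p$ and $n_0=J$. Take $u_{a,1}=c_aJ^{-1}e_{a,1}$ and $n_{a,1,i}=c_a\phi_i(e_{a,1})$. For $l\ge2$, take $u_{a,l}=e_{a,l}$ and $n_{a,l,i}=J\phi_i(e_{a,l})$. Then \eqref{eq:cert} holds, and all the integers are bounded by $k!\,L^{mk+1}$.
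\end{proof}

For the uniform certificate we quote two forms of the effective Nullstellensatz. The \emph{height} of an integer polynomial is the logarithm of its largest coefficient in absolute value. Let $F_1,\dots,F_r$ be polynomials of degree at most $D$ in $\nu\ge2$ variables.
\begin{itemize}
\item (Koll\'ar~\cite{Kol}.) If the $F_j$ have coefficients in a field and have no common zero over its algebraic closure, then $1=\sum g_jF_j$ with $\deg g_j\le\max(3,D)^\nu$.
\item (Krick, Pardo and Sombra~\cite[Theorem 1]{KPS}.) If the $F_j$ are integer polynomials of height at most $h$ with no common complex zero, then $a=\sum g_jF_j$ for a non-zero integer $a$ and integer polynomials $g_j$ of degree at most $4\nu D^\nu$. The heights of $a$ and the $g_j$ are at most
\[
4\nu(\nu+1)D^\nu\bigl(h+\log r+(\nu+7)D\log(\nu+1)\bigr).
\]
\end{itemize}

\begin{lemma}\label{lem:null}
Suppose that $\nu,D,h,\log r\le k^{O(1)}$, and that the integer polynomials $F_j$ have no common zero over any field. Then $1=\sum g_jF_j$ for integer polynomials $g_j$ of moderate degree and height.
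\end{lemma}

\begin{proof}
Take $a$ as above. We may assume $|a|>1$. Let $a'$ be the product of its prime divisors. Apply Koll\'ar's theorem modulo each of these primes, and combine the results by the Chinese remainder theorem. This gives $\sum g_j'F_j=1-a'y$, with $g'_j$ and $y$ of moderate degree and height. For $t=\lceil\log_2|a|\rceil$ we have $a\mid(a')^t$, and
\[
1=(1-a'y)\sum_{j=0}^{t-1}(a'y)^j+a\cdot\frac{(a')^t}{a}y^t.
\]
Now substitute the expressions for $1-a'y$ and $a$. The bounds follow because $t$ is moderate, and a polynomial of moderate degree in $\nu$ variables has a moderate number of terms.
\end{proof}

\begin{lemma}\label{lem:cert-uniform}
If $R$ is finite, $V_\Phi^{s+1}=R^k$ and $m_0\le m\le k$, then there is an $m$-certificate at each $i_0$ with $N$ and $B$ moderate.
\end{lemma}

\begin{proof}
Introduce indeterminates $X=(X_{\alpha,i})$, for $\alpha\in[k]\times[s+1]$ and $i\in[k]$. Put
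\[
J(X)=\det\Bigl(\prod_{r=1}^{s+1}X_{(b,r),i}\Bigr)_{b,i\in[k]}.
\]
The ring $R$ is a product of local rings. In each factor we can choose $k$ products of $s+1$ elements of $V_\Phi$ that form a basis modulo the maximal ideal. Combining these choices gives a family $v=(v_\alpha)$ in $V_\Phi$ for which $J(v)$ is a unit.

Take $m$ copies $X^{(1)},\dots,X^{(m)}$ of $X$. Let $P$ be the matrix with one row $\bigl(\prod_lX^{(l)}_{\alpha_l,i}\bigr)_{i\in[k]}$ for each tuple $(\alpha_1,\dots,\alpha_m)$. At any point over a field where all the $J(X^{(l)})$ are non-zero, $P$ has rank $k$. This is Proposition~\ref{prop:product}, with $V_l$ the span of the vectors $X^{(l)}_\alpha$.

Thus Lemma~\ref{lem:null} applies to the $k\times k$ minors of $P$ together with $1-Y\prod_lJ(X^{(l)})$. Substitute $Y=\prod_lJ(X^{(l)})^{-1}$ and clear denominators. For some moderate $t$, this expresses $\prod_lJ(X^{(l)})^t$ as a combination of the minors. By Cramer's rule, a minor times the $i_0$-th standard basis vector is a combination of rows of $P$. Expanding the coefficients of the rows into monomials, we obtain
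\begin{equation}\label{eq:universal}
\sum_a\prod_{l=1}^m g_{a,l}(X^{(l)})\,X^{(l)}_{\alpha_{a,l},i}=1_{i=i_0}\prod_{l=1}^mJ(X^{(l)})^t\qquad(i\in[k]),
\end{equation}
where each $g_{a,l}$ is an integer multiple of a monomial. The number of terms, and all degrees and heights, are moderate.

As lattice, take the integer polynomials in $X$ of degree at most a sufficiently large moderate bound, with the monomial basis. Set
\[
\lambda(g)=g(v)J(v)^{-t},\qquad n_0=J^t,\qquad n_{a,l,i}=g_{a,l}X_{\alpha_{a,l},i}.
\]
Then \eqref{eq:universal} is exactly \eqref{eq:cert}. Moreover $(\lambda(n_{a,l,i}))_i=\lambda(g_{a,l})v_{\alpha_{a,l}}$ lies in $V_\Phi$, which supplies $u_{a,l}$.
\end{proof}

\section{Approximately multiadditive maps}\label{sec:maps}

In this section $G$ and $H$ are arbitrary finite abelian groups.

\subsection{A seminorm}

\begin{definition}
Let $X_1,\dots,X_q$ be finite sets. A map $X_1\times\dots\times X_q\to H$ is \emph{split} if it has the form $\sum_{l=1}^q\psi_l$, where $\psi_l$ does not depend on the $l$-th variable. For any map $E\colon X_1\times\dots\times X_q\to H$, let $\kappa(E)\in[0,\infty]$ be the least number for which there is a random split map $\Psi$ with
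\[
\PP\bigl(\Psi(x)=E(x)\bigr)\ge e^{-\kappa(E)}\qquad\text{for \emph{every} }x.
\]
When $q=0$ the domain is a point, and only the zero map is split.
\end{definition}

Split maps have $\kappa=0$. Taking independent random maps shows that $\kappa(E+E')\le\kappa(E)+\kappa(E')$. Composing $E$ with a homomorphism of $H$ does not increase $\kappa$. In particular,
\begin{equation}\label{eq:multiple}
\kappa(nE)\le\kappa(E)\qquad(n\in\ZZ).
\end{equation}
Nor is $\kappa$ increased by substituting arbitrary maps $X_l'\to X_l$ into the separate variables.

\begin{definition}
For $\xi\colon G^q\to H$, let
\[
\partial_l\xi(\dots,(x,x'),\dots)=\xi(\dots,x+x',\dots)-\xi(\dots,x,\dots)-\xi(\dots,x',\dots).
\]
We regard this as a function of $q$ variables, the $l$-th being the pair $(x,x')$. We call $\xi$ \emph{$K$-multiadditive} if $\kappa(\partial_l\xi)\le K$ for all $l$.
\end{definition}

\begin{lemma}\label{lem:spread}
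If $\xi\colon G^q\to H$ is $K$-multiadditive and vanishes on a set of density $\alpha>0$, then $\kappa(\xi)\le qK+\log(1/\alpha)$.
\end{lemma}

\begin{proof}
Translating the $l$-th variable by a fixed element changes $\xi$ by a map independent of that variable, plus a specialization of $\partial_l\xi$. Hence $\kappa(\xi-\xi(\cdot+u))\le qK$ for each $u\in G^q$. Choose $u$ uniformly, and then choose a random split map witnessing this inequality. For each $h$ we have $\xi(h+u)=0$ with probability at least $\alpha$. Given any such $u$, the split map equals $\xi(h)$ at $h$ with probability at least $e^{-qK}$.
\end{proof}

\subsection{Extending in one variable}

An \emph{additive quadruple} is a solution of $x_1-x_2=x_3-x_4$.

\begin{lemma}\label{lem:bsg}
Let $\cA$ be a finite abelian group, and let $\kappa\colon\cA\to[0,\infty]$ be even and subadditive, with $\kappa(0)=0$. Let $K\ge1$, $X\subseteq G$ and $\eta\colon X\to\cA$. Suppose that at least $e^{-K}|G|^3$ additive quadruples in $X$ satisfy
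\[
\kappa\bigl(\eta(x_1)-\eta(x_2)-\eta(x_3)+\eta(x_4)\bigr)\le K.
\]
Then there is a map $\wt\eta\colon G\to\cA$ such that:
\begin{enumerate}
\item each value of $\wt\eta$ is a signed sum of three values of $\eta$;
\item $\wt\eta=\eta$ on at least $e^{-O(K)}|G|$ points of $X$;
\item there is a random element $\mathbf a$ of $\cA$ such that, for all $g_1,g_2\in G$,
\[
\PP\Bigl(\kappa\bigl(\wt\eta(g_1+g_2)-\wt\eta(g_1)-\wt\eta(g_2)-\mathbf a\bigr)\le O(K)\Bigr)\ge e^{-O(K)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a\approx b$ if $\kappa(a-b)=O(K)$. Call a proportion or probability \emph{large} if it is at least $e^{-O(K)}$.

\emph{Step 1: differences.} For each $z\in G$, choose a pair with $x_3-x_4=z$ that lies in as many of the given quadruples as possible. Put $\psi(z)=\eta(x_3)-\eta(x_4)$, or $\psi(z)=0$ if there is no such pair. The set
\[
\Gamma=\{(x,y)\in X^2:\kappa(\eta(x)-\eta(y)-\psi(x-y))\le K\}
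\]
has density $\gamma\ge e^{-K}$ in $G^2$. Let $\Gamma_y=\{x:(x,y)\in\Gamma\}$. Call an ordered pair \emph{bad} if it lies in $\Gamma_y^2$ for fewer than $\gamma^2|G|/16$ values of $y$. By averaging, some $y_0$ satisfies
\[
|\Gamma_{y_0}|^2-8\,\#\{\text{bad pairs in }\Gamma_{y_0}^2\}\ge\gamma^2|G|^2/2.
\]
Let $A$ consist of the elements of $\Gamma_{y_0}$ with at most $|\Gamma_{y_0}|/4$ bad partners in $\Gamma_{y_0}$. Then $|A|\ge|\Gamma_{y_0}|/2$, so $A$ has large density.

Any $a,a'\in A$ have at least $|\Gamma_{y_0}|/2$ common partners that are bad for neither. So for a large proportion of $(y,x,y')\in G^3$, the pairs $(a,y)$, $(x,y)$, $(x,y')$, $(a',y')$ all lie in $\Gamma$. For these triples,
\[
\eta(a)-\eta(a')\approx\psi(a-y)-\psi(x-y)+\psi(x-y')-\psi(a'-y').
\]
Let $\mathbf a_z=\psi(z_1)-\psi(z_2)+\psi(z_3)-\psi(z_4)$, with the $z_j$ uniform subject to $z_1-z_2+z_3-z_4=z$. We have shown that
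\begin{equation}\label{eq:guess}
\PP\bigl(\eta(a)-\eta(a')\approx\mathbf a_{a-a'}\bigr)\text{ is large for all }a,a'\in A.
\end{equation}

\emph{Step 2: popular differences.} By \eqref{eq:guess}, for each $z$ some fixed value of $\mathbf a_z$ is $\approx\eta(a)-\eta(a')$ for a large proportion of the pairs in $A^2$ with difference $z$. Retain these pairs. Their total number is $\beta|G|^2$, with $\beta$ large. Now discard the differences that have fewer than $\beta|G|/2$ retained pairs. Some $b\in A$ is the second entry of at least $\beta|G|/2$ surviving pairs. Let $A'$ consist of their first entries, together with $b$.

Then $A'$ has large density. For each $x\in A'$ there are at least $e^{-O(K)}|G|$ pairs $(a,a')\in A^2$ with
\begin{equation}\label{eq:popular}
a-a'=x-b,\qquad\eta(a)-\eta(a')\approx\eta(x)-\eta(b).
\end{equation}

\emph{Step 3: sums of six terms.} Let $\mathbf b_z=\sum_{j=1}^6\mathbf a_{z_j}$, where the $z_j$ are uniform subject to $\sum z_j=z$, and the summands are then sampled independently. We claim that for any $x_1,\dots,x_6\in A'$ and any signs, with $z=\sum_j\pm(x_j-b)$,
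\begin{equation}\label{eq:six}
\PP\Bigl(\sum_j\pm(\eta(x_j)-\eta(b))\approx\mathbf b_z\Bigr)\text{ is large}.
\end{equation}
Choose a pair $(a_j,a_j')$ as in \eqref{eq:popular} for each $x_j$, and reverse it if the sign is negative. There are at least $e^{-O(K)}|G|^6$ choices. Put $z_j=a_j-a'_{j+1}$, with indices modulo $6$. Then $\sum z_j=z$, and the signed sum in \eqref{eq:six} is $\approx\sum_j(\eta(a_j)-\eta(a'_{j+1}))$.

A choice of pairs is determined by $(z_j)$ and $a_1$. So the tuples $(z_j)$ that arise form a large proportion of all tuples with sum $z$. Applying \eqref{eq:guess} six times proves the claim.

\emph{Step 4: covering.} Take a maximal set $T\ni0$ for which the translates $t+A'$ are disjoint. Then $|T|\le e^{O(K)}$, and for each $g\in G$ we can fix a representation $g-b=t+x-x'$ with $t\in T$ and $x,x'\in A'$. For $g\in A'$ we use $(t,x,x')=(0,g,b)$. Define
\[
\wt\eta(g)=\eta(x)-\eta(x')+\eta(b).
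\]
This gives (1) and (2). The element $\wt\eta(g_1+g_2)-\wt\eta(g_1)-\wt\eta(g_2)+\eta(b)$ is a signed sum as in \eqref{eq:six}, with $z\in b+T+T-T$. So (3) holds with $\mathbf a=\mathbf b_z-\eta(b)$, where $z$ is chosen uniformly from this set.
\end{proof}

\subsection{Extending in all variables}

A map \emph{respects} an additive quadruple if it sends it to an additive quadruple.

\begin{proposition}\label{prop:extend}
There are constants $C_q\ge1$, with $C_0=1$ and $C_q\ll qC_{q-1}$, such that the following holds. Let $K\ge1$, let $S\subseteq G^q$ have density at least $e^{-K}$, and let $\xi\colon S\to H$. Suppose that
\begin{itemize}
\item[$(*)$] whenever $A\subseteq S$ is a set of $\alpha|G|$ points that agree outside one coordinate, $\xi$ respects at least $e^{-K}\alpha^4|G|^3$ additive quadruples in $A$.
\end{itemize}
Then some $C_qK$-multiadditive map $\wt\xi\colon G^q\to H$ agrees with $\xi$ on at least $e^{-C_qK}|G|^q$ points of $S$.
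\end{proposition}

\begin{proof}
The case $q=0$ is trivial. For $q\ge1$, write points as $(x,y)\in G\times G^{q-1}$. Let $\cA$ be the group of maps $G^{q-1}\to H$, equipped with $\kappa$.

The set $X$ of those $x$ whose slice $S_x$ has density at least $e^{-2K}$ itself has density at least $e^{-2K}$. Put $K_1=2C_{q-1}K$. For $x\in X$, induction gives a $K_1$-multiadditive map $\eta(x)\in\cA$ that agrees with $\xi(x,\cdot)$ on a set $S_x'\subseteq S_x$ of density at least $e^{-K_1}$.

For each $y$, apply $(*)$ to $\{(x,y):x\in X,\ y\in S'_x\}$. By convexity and averaging, there are at least $e^{-O(K_1)}|G|^3$ additive quadruples in $X$ for which
\[
\eta(x_1)-\eta(x_2)-\eta(x_3)+\eta(x_4)
\]
vanishes on a set of density $e^{-O(K_1)}$. This map is $4K_1$-multiadditive, so it has $\kappa=O(qK_1)$ by Lemma~\ref{lem:spread}. Apply Lemma~\ref{lem:bsg} with parameter $O(qK_1)$, and set $\wt\xi(x,y)=\wt\eta(x)(y)$. Part (2) of that lemma gives the required agreement.

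By part (1), every slice $\wt\xi(x,\cdot)$ is $3K_1$-multiadditive. A family of split maps of $y$, indexed by $x$, is a split map of $(x,y)$. Hence $\kappa(\partial_l\wt\xi)\le3K_1$ for $l\ge2$.

For $l=1$, first sample $\mathbf a$ from part (3). For each $(g_1,g_2)$, then sample an optimal random split map $\Psi_{g_1,g_2}$ for $\wt\eta(g_1+g_2)-\wt\eta(g_1)-\wt\eta(g_2)-\mathbf a$. The map
\[
((g_1,g_2),y)\longmapsto\mathbf a(y)+\Psi_{g_1,g_2}(y)
\]
is split. At each point it equals $\partial_1\wt\xi$ with probability at least $e^{-O(qK_1)}$.
\end{proof}

\section{A proof of Theorems~\ref{thm:main} and~\ref{thm:rings}}\label{sec:upper}

\subsection{The structure of the proof}

We treat the two theorems together and write $\Lambda=\Lambda_\Phi$. After factoring out the annihilator of $G$, we may assume that $R$ is finite.

For $i\ne j$, the map $(\phi_i,\phi_j)\colon R^d\to R^2$ is surjective. Otherwise, modulo some maximal ideal, the projection of $V_\Phi$ to these two coordinates would have dimension at most one, and so would its powers. Given $i$, we can therefore choose $u_j$ with $\phi_i(u_j)=1$ and $\phi_j(u_j)=0$. Replacing $v$ by $v+\sum_{j\ne i}u_jh_j$ and using \eqref{eq:box} proves Fact~\ref{fact:cs} in the present setting.

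Let $\cD_t$ be the class of \emph{dual functions}
\[
x\longmapsto\EE_{y\in G^t}\prod_{\omega\in\{0,1\}^t\setminus\{0\}}g_\omega(x+\omega\cdot y),
\]
with all $g_\omega$ $1$-bounded. Taking some $g_\omega$ to be $1$ shows that $\cD_t\subseteq\cD_{t+1}$.

\begin{lemma}[Key lemma]\label{lem:key}
Let $2\le m\le k$, and suppose that $\Phi$ has an $m$-certificate of size $(N,B)$ at $i_0$. Let $i_1\ne i_0$, and let $f_1,\dots,f_k$ be $1$-bounded, with $f_i\in\cD_{m+1}$ for $i\notin\{i_0,i_1\}$. If $K\ge1$ and $|\Lambda(f_1,\dots,f_k)|\ge e^{-K}$, then
\[
\|f_{i_0}\|_{U^m}\ge\exp\bigl(-2^{k^{O(1)}}N^{m+1}BK\bigr).
\]
\end{lemma}

\begin{proof}[Proof of the theorems, given Lemma~\ref{lem:key}]
We may take $i=1$. By Fact~\ref{fact:cs} and the monotonicity of the Gowers norms, we may assume $m\le k-2$. Suppose that $|\Lambda(f_1,\dots,f_k)|\ge e^{-K}$ with $K\ge1$.

We use the following stashing step at an index $j\ge2$. With the other functions held fixed, there is a $1$-bounded $F$ such that $\Lambda(\dots,g,\dots)=\EE g\overline F$ for every $g$ in position $j$. By Cauchy--Schwarz,
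\[
\Lambda(\dots,F,\dots)=\EE|F|^2\ge e^{-2K}.
\]
Suppose we can deduce from this that $\|F\|_{U^t}\ge e^{-K'}$. By the definition of the norm, $\|F\|_{U^t}^{2^t}=\EE f_j'\overline F$ for some $f'_j\in\cD_t$. We may then replace $f_j$ by $f_j'$, and $K$ by $2^tK'$.

First do this for $j=2,\dots,k$ with $t=k-1$, using Fact~\ref{fact:cs}. Next, for each integer $t$ with $m<t\le k-2$, in decreasing order, do it for $j=2,\dots,k$ using Lemma~\ref{lem:key} at degree $t$ with $(i_0,i_1)=(j,1)$. The lemma applies because the functions outside positions $1$ and $j$ lie in $\cD_{t+1}$. We end with $f_2,\dots,f_k\in\cD_{m+1}$ and with $f_1$ unchanged. A last application of Lemma~\ref{lem:key} bounds $\|f_1\|_{U^m}$ from below.

There are at most $k^2$ steps. At degrees $t\ge m_0$ we use the certificates of Lemma~\ref{lem:cert-uniform}, so each such step multiplies $K$ by a moderate factor, as does each use of Fact~\ref{fact:cs}. Lemma~\ref{lem:key} is used at a degree $t<m_0$ only for Theorem~\ref{thm:main}, and at most $k\max(m_0-m,0)$ times. There we use Lemma~\ref{lem:cert-small}, and lose a further factor $\log(10L)$ each time.

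Thus $\|f_1\|_{U^m}\ge e^{-2^MK}$ for the original $K$, with $M$ as claimed. The same follows for $0<K<1$ on applying this to the tensor powers $f_j^{\otimes r}$ on $G^r$, with $rK\ge1$. This is \eqref{eq:main}.
\end{proof}

\subsection{Proof of the key lemma}

Relabel so that $(i_0,i_1)=(1,2)$, and put $q=m-1$. For $w\in(G^d)^q$ write $\phi_iw=(\phi_i(w_1),\dots,\phi_i(w_q))\in G^q$.

\smallskip
\emph{Step 1: an equation between frequencies.} For $i\ge3$, expand $f_i$ as a dual function, with variables $y_i\in G^{m+1}$. In the average defining $\Lambda$, replace $v$ by $v+w_1+\dots+w_q$, replace $y_{i,l}$ by $y_{i,l}-\phi_i(w_l)$ for $l\le q$, and average over $w$. A factor indexed by $\omega$ becomes independent of $w_l$ if $\omega_l=1$.

For each $i\ge3$ there are just three factors with $\omega_1=\dots=\omega_q=0$. Call the corresponding functions $g_i,g_i',g_i''$, and put $g_1=f_1$ and $g_2=f_2$. Apply \eqref{eq:box} on $G^d$ for fixed $v$ and $y$, and then H\"older's inequality. Expanding the $U^q$-norm gives
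\[
2\delta:=e^{-2^qK}\le\EE_w\Lambda\bigl(\Delta_{\phi_1w}g_1,\Delta_{\phi_2w}g_2,F_{3,\phi_3w},\dots,F_{k,\phi_kw}\bigr),
\]
where
\[
F_{i,h}(x)=\EE_{y,y'\in G}\Delta_hg_i(x+y)\,\Delta_hg_i'(x+y')\,\Delta_hg_i''(x+y+y').
\]

Put $a_i(h,\xi)=|\wh{\Delta_hg_i}(\xi)|$. For $i\ge3$ we have $|\wh{F_{i,h}}(\xi)|=a_i(h,\xi)\pi_i(h,\xi)$, where
\[
\pi_i(h,\xi)=\bigl|\wh{\Delta_hg'_i}(\xi)\,\wh{\Delta_hg''_i}(-\xi)\bigr|.
\]
For $i=1,2$ put $\pi_i=a_i^2$. In all cases $\sum_\xi\pi_i(h,\xi)\le1$, by Parseval and Cauchy--Schwarz. Let $\Sigma=\{\xi\in\wh G^k:\sum_i\xi_i\circ\phi_i=0\}$. Fourier expansion gives
\[
2\delta\le\EE_w\sum_{\xi\in\Sigma}\ \prod_{i=1}^ka_i(\phi_iw,\xi_i)\prod_{i=3}^k\pi_i(\phi_iw,\xi_i).
\]
Since $(\phi_1,\phi_2)$ is surjective, an element of $\Sigma$ is determined by $\xi_3,\dots,\xi_k$. So the terms in which some $a_i<\delta$ contribute at most $\delta$. In the remaining terms $a_1a_2\le\delta^{-2}\pi_1\pi_2$. Therefore
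\[
\delta^3\le\EE_w\sum_{\xi\in\Sigma}\ \prod_{i=1}^k1_{a_i(\phi_iw,\xi_i)\ge\delta}\,\pi_i(\phi_iw,\xi_i).
\]

Independently for each $i$ and $h$, choose $\xi_i(h)\in\wh G$ at random, so that each value $\xi$ has probability at least $\pi_i(h,\xi)$. For some outcome there is a set $Z\subseteq(G^d)^q$, of density at least $\delta^3$, on which
\begin{equation}\label{eq:freq}
\sum_i\xi_i(\phi_iw)\circ\phi_i=0\qquad\text{and}\qquad\phi_iw\in S_i\ \text{ for all }i.
\end{equation}
Here $S_i=\{h\in G^q:a_i(h,\xi_i(h))\ge\delta\}$.

\smallskip
\emph{Step 2: making the frequencies multiadditive.} We check condition $(*)$ for $\xi_i$ on $S_i$, by an argument of Gowers. Fix all but one coordinate of $h$, and call the remaining one $x$. Then $\Delta_hg_i=\Delta_xg$ for a $1$-bounded $g$. Suppose that $|\wh{\Delta_xg}(\xi_x)|\ge\delta$ for all $x$ in a set $A$ of density $\alpha$. Put $\Theta_u(x)=1_A(x)e(\xi_x(u))$. Expanding the square gives
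\[
\alpha\delta^2\le\EE_u\EE_{x,z}\Theta_u(x)\,\Delta_ug(z)\,\overline{\Delta_ug(z+x)}\le\EE_u\|\Theta_u\|_{U^2},
\]
where the last step is \eqref{eq:box} in the variables $-z$ and $z+x$. By orthogonality, $|G|^3\EE_u\|\Theta_u\|_{U^2}^4$ is the number of additive quadruples in $A$ respected by $x\mapsto\xi_x$. This number is therefore at least $\delta^8\alpha^4|G|^3$, as required.

Now take $i=1,\dots,k$ in turn. Suppose that $Z$ currently has density $\gamma$. Let $S\subseteq S_i$ consist of those $h$ for which $Z$ has relative density at least $\gamma/2$ in the fibre $\{w:\phi_iw=h\}$. The fibres have equal size, so $S$ has density at least $\gamma/2$. Apply Proposition~\ref{prop:extend} to $\xi_i|_S$ to obtain $\wt\xi_i$. Keep only those $w\in Z$ for which $\phi_iw$ lies in the agreement set. The new density is at least $\gamma/2$ times the density of that set.

Since $(O(C_q))^k$ is moderate, we finish with a parameter $K_1=2^{k^{O(1)}}K$ such that:
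\begin{itemize}
\item every $\wt\xi_i\colon G^q\to\wh G$ is $K_1$-multiadditive;
\item $Z$ has density at least $e^{-K_1}$;
\item $\wt\xi_i(\phi_iw)=\xi_i(\phi_iw)$ for all $w\in Z$ and all $i$.
\end{itemize}

\smallskip
\emph{Step 3: using the certificate.} Let $\cA$ be the group of maps $G^q\to\wh G$. Define $\beta_i\colon R^m\to\cA$ by
\[
\beta_i(c_1,\dots,c_m)(h)=c_m\wt\xi_i(c_1h_1,\dots,c_qh_q).
\]
This is additive in $c_m$. It is additive in each other argument up to an error with $\kappa\le K_1$, as we see by substituting $h_l\mapsto(c_lh_l,c_l'h_l)$ into $\partial_l\wt\xi_i$.

For $u_m\in R^d$, the map $w\mapsto\sum_i\phi_i(u_m)\wt\xi_i(\phi_iw)$ on $(G^d)^q$ is $kK_1$-multiadditive. It vanishes on $Z$, as follows by composing the equation in \eqref{eq:freq} with $x\mapsto u_mx$. Apply Lemma~\ref{lem:spread}, and then substitute $w_l=u_lh_l$. We find that for all $u_1,\dots,u_m\in R^d$,
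\begin{equation}\label{eq:relation}
\kappa\Bigl(\sum_i\beta_i\bigl(\phi_i(u_1),\dots,\phi_i(u_m)\bigr)\Bigr)\le mkK_1.
\end{equation}

Let $\beta\colon R\to\cA$ be obtained from some $\beta_i$ by fixing all arguments but one, and put $E_n=\beta(nc)-n\beta(c)$. We have $E_1=0$ and $\kappa(E_{n\pm1})\le\kappa(E_n)+K_1$. By \eqref{eq:multiple}, also
\[
\kappa(E_{2n})\le\kappa(2E_n)+K_1\le\kappa(E_n)+K_1.
\]
Hence $\kappa(E_n)\ll BK_1$ for $|n|\le2^B$.

Let $e_1,\dots,e_N$ be the standard basis of $\ZZ^N$. Let $\overline\beta_i\colon(\ZZ^N)^{\otimes m}\to\cA$ be the homomorphism that sends $e_{b_1}\otimes\dots\otimes e_{b_m}$ to $\beta_i(\lambda e_{b_1},\dots,\lambda e_{b_m})$. Expanding one argument at a time, and using \eqref{eq:multiple} again, gives
\begin{equation}\label{eq:expand}
\kappa\bigl(\beta_i(\lambda n_1,\dots,\lambda n_m)-\overline\beta_i(n_1\otimes\dots\otimes n_m)\bigr)\ll mN^mBK_1
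\end{equation}
whenever the entries of the $n_l$ are bounded by $2^B$. By \eqref{eq:cert} we have the exact identity
\[
\overline\beta_1(n_0^{\otimes m})=\sum_a\sum_i\overline\beta_i(n_{a,1,i}\otimes\dots\otimes n_{a,m,i}).
\]
Apply \eqref{eq:expand} to every term, and then \eqref{eq:relation} for each $a$. Since $\beta_1(1,\dots,1)=\wt\xi_1$, we conclude that
\[
K_2:=\kappa(\wt\xi_1)\ll mkN^{m+1}BK_1.
\]

\smallskip
\emph{Step 4: returning to $f_1$.} The set $\phi_1Z\subseteq S_1$ has density at least $e^{-K_1}$, and $\wt\xi_1=\xi_1$ on it. By averaging, some split map $\Psi=\sum_l\psi_l$ agrees with $\xi_1$ on a proportion at least $e^{-K_2}$ of this set. Thus
\[
\delta^2e^{-K_1-K_2}\le\EE_h\bigl|\wh{\Delta_hf_1}(\Psi(h))\bigr|^2=\EE_x\EE_{h,y}\Delta_y\Delta_hf_1(x)\prod_{l=1}^qe\bigl(-\psi_l(h)(y)\bigr).
\]
For fixed $x$, every factor on the right other than $f_1(x+h_1+\dots+h_q+y)$ omits one of the $m$ variables $h_1,\dots,h_q,y$. By \eqref{eq:box}, the right-hand side is at most $\|f_1\|_{U^m}$. This proves Lemma~\ref{lem:key}.\qed

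\section{A proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We construct forms over a number field of degree $m$ whose $(s+1)$-th tensor powers are independent, but whose norms are dependent. We then reduce them modulo a prime.

\subsection{Sets with a small mixed sumset}

Write $\rho=s+1$, and write $\rho A$ for the $\rho$-fold sumset of $A$.

\begin{lemma}\label{lem:sets}
There are finite sets $A_1,\dots,A_m$ of non-negative integers, and an integer $Q$, such that
\[
|A_1+\dots+A_m|<Q\le\min_j|\rho A_j|
\]
and $\log\log(Q^m)\le m\log(1+1/s)+O(\log(m+s))$.
\end{lemma}

\begin{proof}
Let $D=\lceil m(1+1/s)^m\log\rho\rceil$, and choose $\omega^1,\dots,\omega^D\in[\rho]^m$ independently and uniformly. A given $\tau\in[\rho]^m$ differs from $\omega^b$ in every coordinate with probability $(1+1/s)^{-m}$. So the probability that this happens for no $b$ is less than $\rho^{-m}$. We may therefore fix the $\omega^b$ so that every $\tau$ differs from one of them in every coordinate.

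Choose distinct primes $q_1,\dots,q_D$ with $mD<q_b\le(mD)^{O(1)}$, and let $Q=\prod q_b$. Then $\log Q\ll D\log(mD)$, which gives the size estimate. Put
\[
A_j=\bigcup_{\tau\in[\rho]}\bigl\{0\le n<Q:\ q_b\mid n\text{ for all }b\text{ with }\omega^b_j\ne\tau\bigr\}.
\]
By the Chinese remainder theorem, every residue modulo $Q$ is a sum of one element from each of these $\rho$ sets. Hence $|\rho A_j|\ge Q$.

On the other hand, by the choice of the $\omega^b$, every element of $A_1+\dots+A_m$ is divisible by some $q_b$. These elements lie in $[0,mQ)$, so there are at most $\sum_bmQ/q_b<Q$ of them.
\end{proof}

We take $k_0=Q^m$. It suffices to treat $k=k_0$, since further forms can be taken to be new independent variables, with $f_i=1$.

\subsection{Dependent norm forms}

Let $\KK$ be a cyclic number field of degree $m$, with ring of integers $\cO$, norm $\Nm$, and Galois group generated by $\sigma$. For $a\in\ZZ_{\ge0}^m$ and $\zeta\in\cO$, put $\zeta^a=\prod_{l=1}^m\sigma^l(\zeta)^{a_l}$.

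The points $(\sigma^l\zeta)_l$ form the image of $\ZZ^m$ under an invertible matrix over $\KK$. No non-zero polynomial vanishes on all of them, so the functions $\zeta\mapsto\zeta^a$ are linearly independent over $\KK$.

Let $A=A_1\times\dots\times A_m$ and $d=|A|$. Since $|\rho A|\ge k$, we can choose $\zeta_1,\dots,\zeta_k\in\cO$ so that the vectors $(\zeta_i^a)_i$, for $a\in\rho A$, span $\KK^k$. Define
\[
\phi_i(v)=\sum_{a\in A}\zeta_i^av_a.
\]
Then $V_\Phi^{s+1}=\KK^k$. This is witnessed by a non-zero minor, so it remains true modulo all but finitely many prime ideals.

Applying $\sigma$ to $\zeta^a$ shifts $a$ cyclically. Hence for every $v\in\KK^d$, the vector $(\Nm\phi_i(v))_i\in\QQ^k$ lies in the $\KK$-span of the vectors $(\zeta_i^a)_i$ with $a\in(A_1+\dots+A_m)^m$. There are fewer than $k$ of these. So there are integers $c_i$, not all zero, such that
\begin{equation}\label{eq:norms}
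\sum_ic_i\Nm(\phi_i(v))=0\qquad\text{for all }v\in\KK^d.
\end{equation}
Relabel so that $c_1\ne0$.

\subsection{Reduction modulo a prime}

From now on, constants may depend on all the choices made so far, but not on $p$. Identify $\cO$ with $\ZZ^m$, equipped with the supremum norm.

Infinitely many primes split completely in $\KK$. Let $p$ be a large one, and let $\pi\colon\cO\to\FF_p$ be reduction modulo a prime above it. The reduced system $\overline\Phi$ has complexity at most $s$. A non-zero $x\in\ker\pi$ satisfies $p\le|\Nm x|\ll\|x\|^m$, so
\begin{equation}\label{eq:short}
\|x\|\gg p^{1/m}\qquad(0\ne x\in\ker\pi).
\end{equation}
Let $X=\varepsilon p^{1/m}$ for a small constant $\varepsilon>0$. Then $\pi$ is injective on $P=\{x\in\cO:\|x\|\le X\}$. For $\theta\in[0,1]$, define $f_i(\pi x)=e(\theta c_i\Nm x)$ for $x\in P$, and $f_i=0$ outside $\pi(P)$.

Fix a finite subset of $\cO^k$ that spans the space of relations $\{r\in\KK^k:\sum r_i\phi_i=0\}$. Suppose that $\overline v\in\FF_p^d$ has $\overline\phi_i(\overline v)=\pi x_i$, with $x_i\in P$, for every $i$. For each of the chosen relations, $\sum r_ix_i$ lies in $\ker\pi$ and has size $O(X)$. By \eqref{eq:short} it is zero, provided that $\varepsilon$ is small.

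It follows that $(x_i)_i\in V_\Phi$, and \eqref{eq:norms} gives $\prod_if_i(\pi x_i)=1$. So every term in the average $\Lambda_{\overline\Phi}(f_1,\dots,f_k)$ is $0$ or $1$. The term is $1$ whenever $\overline v$ is the image of some $v\in\cO^d$ of size at most a small constant multiple of $X$. Thus, for every $\theta$,
\[
\Lambda_{\overline\Phi}(f_1,\dots,f_k)\gg X^{md}/p^d\gg1.
\]

Applying \eqref{eq:short} to two-dimensional faces shows that every $m$-dimensional cube in $\pi(P)$ lifts to a cube $(x+\omega\cdot h)_\omega$ in $P$. The alternating sum of $\Nm$ over this cube is a polynomial $T(h)$ in $m^2$ integer variables. It is non-zero, because $T(y,\dots,y)=\pm m!\Nm y$. So $T$ has $O(X^{m^2-1})$ zeros with $\|h\|\le2X$, and
\[
\int_0^1\|f_1\|_{U^m}^{2^m}\,d\theta\ll p^{-m-1}X^mX^{m^2-1}\ll p^{-1/m}.
\]
Choosing a suitable $\theta$ completes the proof.\qed

\section{A conjecture}\label{sec:conj}

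\subsection{The exact threshold}

Let $\mu(s,k)$ be the least $m$ for which the conclusion of Proposition~\ref{prop:product} holds over all fields. Our proofs use $m_0$ only through that proposition. So Theorems~\ref{thm:main} and~\ref{thm:rings} hold with $\mu(s,k)$ in place of $m_0$.

For general rings this threshold is exact. Suppose that each $V_l^{s+1}=\FF^k$, but that a vector $c$ with $c_1\ne0$ annihilates $V_1\cdots V_m$. These facts are witnessed over a finitely generated ring, so after reducing modulo a maximal ideal we may take $\FF$ finite. Let $R=G=\FF^m$, choose $\Phi$ with $V_\Phi=V_1\times\dots\times V_m$, and put $f_i(x)=\chi(c_ix_1\cdots x_m)$ for a non-trivial additive character $\chi$. Then $\Lambda_\Phi(f_1,\dots,f_k)=1$, while $\|f_1\|_{U^m}<1$.

The factor $2$ in \eqref{eq:threshold} arises from building two subspaces of density greater than $1/2$ separately. It would be removed by the following statement, which we cannot prove.

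\begin{conjecture}
For fixed $s\ge1$, we have $\mu(s,k)=(1+o(1))\log\log k/\log(1+1/s)$ as $k\to\infty$.
\end{conjecture}

\end{document}
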